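# A short proof that $C_p(X)^\omega$ is ESLC under Martin's Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reznichenko proved that, under $\mathrm{MA}(\omega_1)$, if no finite power of $X$ contains a free sequence of length $\omega_1$, then $C_p(X)^\omega$ contains neither an $S$-space nor an $L$-space. We give a short proof directly from the statement of Martin's Axiom. One lemma on triangular matrices excludes both kinds of spaces at once and gives a stronger conclusion. In a separate section we show that the hypothesis on finite powers cannot be weakened to a hypothesis on $X$ alone, which answers a question of Reznichenko.

## 1. Introduction

All spaces are Tychonoff. We write $C_p(X,M)$ for the space of continuous maps $X\to M$ with the topology of pointwise convergence, and $C_p(X)=C_p(X,\mathbb R)$.

An *$S$-space* is hereditarily separable but not hereditarily Lindelöf. An *$L$-space* is hereditarily Lindelöf but not hereditarily separable. Following Hart and Kunen [3], a space is *ESLC* if it contains neither. A sequence $(z_\xi)_{\xi<\omega_1}$ is *free* if, for every $\zeta<\omega_1$, the sets $\{z_\xi:\xi<\zeta\}$ and $\{z_\xi:\xi\ge\zeta\}$ have disjoint closures. A space is *NFS* if it contains no such sequence.

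The axiom $\mathrm{MA}(\omega_1)$ says that, given at most $\aleph_1$ dense subsets of a ccc partial order, some filter meets them all.

**Theorem 1** (Reznichenko [6, Theorem 1.1]). *Assume $\mathrm{MA}(\omega_1)$, and let all finite powers of $X$ be NFS. Then $C_p(X)^\omega$ is ESLC. Indeed, for every $Y\subset C_p(X)^\omega$, and so for every $Y\subset C_p(X)$, the following are equivalent:*

1. *$Y$ has no uncountable discrete subspace;*
2. *$Y$ is hereditarily Lindelöf;*
3. *$Y$ is hereditarily separable.*

### Previous work

Under $\mathrm{MA}(\omega_1)$, Kunen [4] showed that there are no strong $S$- or $L$-spaces, and Szentmiklóssy [7] showed that compact spaces of countable tightness contain no $S$-spaces. Under the same axiom, Todorčević showed that $X$ is ESLC if all its finite powers are NFS [8, Theorem 7.10], or if $C_p(X)$ is NFS [9, Theorem 19].

The only previous proof of Theorem 1 that I know is the one in [6], which adapts Todorčević's argument. It has three stages.

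- A combinatorial lemma is proved in a left and a right version. It uses the $\Delta$-system lemma and the theorem that ccc orders have precaliber $\aleph_1$ under $\mathrm{MA}(\omega_1)$.
- Two constructions of free sequences, one for each version, give a theorem about families of functions that generate a topology.
- That theorem is applied to the evaluation maps in $C_p(C_p(X))$, and the result is then applied to $X\times\omega$. This uses the preservation of NFS by continuous images and countable sums.

### What is new

Throughout, **$\prec$ denotes either the usual order of $\omega_1$ or its reverse**. Call a sequence $(y_\alpha)_{\alpha<\omega_1}$ *separated* if, for one of these two orders,
$$y_\alpha\notin\overline{\{y_\beta:\beta\prec\alpha\}}\qquad\text{for all }\alpha<\omega_1 .$$
These are the usual left- and right-separated sequences. Their terms are distinct. We prove the following strengthening of Theorem 1.

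**Theorem 2.** *Assume $\mathrm{MA}(\omega_1)$. Let all finite powers of $X$ be NFS, and let $M$ be a separable metric space. Then the range of every separated sequence in $C_p(X,M)$ is a countable union of discrete subspaces.*

The proofs of both theorems are contained in Section 2, which quotes no other result. There are three simplifications.

- **One case instead of two.** The combinatorial step is stated for a triangular matrix, with no assumption on its diagonal. In its proof, odd-indexed blocks supply the points of a free sequence and even-indexed blocks supply the separating functions. This works identically for both orders.
- **No auxiliary set theory.** We colour all indices with countably many colours instead of selecting an uncountable subset. The required sets are then trivially dense, so the precaliber theorem is not needed. A one-line induction takes the place of the $\Delta$-system lemma.
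- **No transfer steps.** The free sequence is built in a power of $X$ itself. Generating families, the second function space, $X\times\omega$ and the preservation properties of NFS are not used.

The underlying strategy is inherited from [4, 6, 7, 8, 9]: approximate discrete sets by finite ones, and turn an uncountable antichain into a forbidden sequence. Forcing with finite colourings goes back to Baumgartner, Malitz and Reinhardt [2]. Balogh [1] obtained a $\sigma$-discrete strengthening of Szentmiklóssy's theorem. Merging finitely many functions by a maximum is a variant of Todorčević's summation trick; see [6, §3.1].

Section 3, which is not needed for the proof, answers [6, Question 9.1] in the negative.

## 2. The proof

**Lemma 3.** *Assume $\mathrm{MA}(\omega_1)$, and let all finite powers of $T$ be NFS. Let $S\subset\omega_1$. For $\alpha\in S$, let $t_\alpha\in T$ and let $g_\alpha\colon T\to\mathbb R$ be continuous. Suppose that*
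$$g_\beta(t_\alpha)\le0\qquad\text{whenever }\beta\prec\alpha. \tag{$*$}$$
*Then $S=\bigcup_{i<\omega}S_i$, where $g_\beta(t_\alpha)\le1$ for all distinct $\alpha,\beta$ in the same $S_i$.*

*Proof.* Say that $(\alpha,i),(\beta,j)\in S\times\omega$ *clash* if
$$i=j,\qquad \alpha\ne\beta,\qquad \max\{g_\beta(t_\alpha),\,g_\alpha(t_\beta)\}>1 .$$
Let $P$ consist of the finite subsets of $S\times\omega$ with no clash, ordered by reverse inclusion. Two conditions are incompatible exactly when an element of one clashes with an element of the other.

For each $\alpha\in S$, the set $\{p\in P:\alpha\in\operatorname{dom}p\}$ is dense, since we can add $(\alpha,i)$ with an unused $i$. If a filter $G$ meets all these sets, then the sets $S_i=\{\alpha:(\alpha,i)\in\bigcup G\}$ are as required. So it suffices to show that $P$ is ccc.

We prove by induction on $n$ that every antichain $A$ of $n$-element conditions is countable. This is trivial for $n=0$. Let $n\ge1$ and suppose that $A$ is uncountable.

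Deleting a common element from two incompatible conditions leaves them incompatible, because that element clashes with nothing in either. So, by the induction hypothesis, each element of $S\times\omega$ lies in only countably many members of $A$. Hence, for each $\delta<\omega_1$, only countably many members of $A$ meet $\delta\times\omega$. We can therefore choose recursively $p_\xi\in A$ for $\xi<\omega_1$ so that
$$\max\operatorname{dom}p_\xi<\min\operatorname{dom}p_\eta\qquad\text{for }\xi<\eta .$$

For each $\xi$, list $p_\xi$ as $(\alpha_1,i_1),\dots,(\alpha_n,i_n)$. Define a point of $T^n$ and a continuous function on $T^n$ by
$$s_\xi=(t_{\alpha_1},\dots,t_{\alpha_n}),\qquad h_\xi(u_1,\dots,u_n)=\max_{1\le j,l\le n}g_{\alpha_j}(u_l).$$
Let $\xi\prec\eta$. Then $h_\xi(s_\eta)\le0$ by $(*)$. Since an element of $p_\xi$ clashes with an element of $p_\eta$, we must have $h_\eta(s_\xi)>1$.

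Thus, for every $\xi$, the function $h_\xi$ is $\le0$ on one of the sets
$$\{s_\eta:\eta<\xi\},\qquad\{s_\eta:\eta>\xi\}$$
and is $>1$ on the other. So these two sets have disjoint closures. Now $2\xi+1<2\zeta$ for $\xi<\zeta$, and $2\xi+1>2\zeta$ for $\xi\ge\zeta$, where $2\xi$ is the ordinal product $2\cdot\xi$. Hence $(s_{2\xi+1})_{\xi<\omega_1}$ is a free sequence in $T^n$, a contradiction. ∎

**Proof of Theorem 2.** Give each $M^k$ the maximum metric $d$ and fix a countable dense set $Q_k\subset M^k$. For $t=(x_1,\dots,x_k)\in X^k$, write $f(t)=(f(x_1),\dots,f(x_k))$.

Let $(f_\alpha)_{\alpha<\omega_1}$ be separated with respect to $\prec$. By the definition of the pointwise topology, for each $\alpha$ there are $k\ge1$, $t_\alpha\in X^k$ and a rational $r>0$ such that
$$d\bigl(f_\beta(t_\alpha),f_\alpha(t_\alpha)\bigr)\ge3r\qquad\text{for all }\beta\prec\alpha .$$
Choose also $q\in Q_k$ with $d(f_\alpha(t_\alpha),q)<r$. There are only countably many triples $(k,r,q)$, so it suffices to treat the set $S$ of indices that received a given triple.

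For $\beta\in S$, define a continuous function on $T=X^k$ by
$$g_\beta(t)=2-d(f_\beta(t),q)/r .$$
The triangle inequality gives $(*)$, so Lemma 3 yields sets $S_i$ covering $S$. For $\alpha,\beta\in S$, the open neighbourhood $\{f:d(f(t_\alpha),q)<r\}$ of $f_\alpha$ contains $f_\beta$ only if $g_\beta(t_\alpha)>1$. Hence each set $\{f_\alpha:\alpha\in S_i\}$ is discrete. ∎

**Proof of Theorem 1.** An uncountable discrete space is neither Lindelöf nor separable, so each of (2) and (3) implies (1).

If (2) or (3) fails, then $Y$ contains a separated sequence, by the following standard recursions.

- Suppose that $Z\subset Y$ has an open cover with no countable subcover. Choose members $V_\alpha$ of the cover and points $f_\alpha\in (Z\cap V_\alpha)\setminus\bigcup_{\beta<\alpha}V_\beta$. Then $f_\alpha\notin\overline{\{f_\beta:\beta>\alpha\}}$.
- Suppose that $Z\subset Y$ is not separable. Choose $f_\alpha\in Z\setminus\overline{\{f_\beta:\beta<\alpha\}}$.

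Since $C_p(X)^\omega=C_p(X,\mathbb R^\omega)$, Theorem 2 shows that $\{f_\alpha:\alpha<\omega_1\}$ is a countable union of discrete subspaces. One of them is uncountable, so (1) fails. ∎

This completes the proof of the main theorem.

**Remark.** Applying Lemma 3 to the transposed matrix gives Todorčević's theorem that, under the same hypotheses, $X$ itself is ESLC. Let $(x_\alpha)$ be separated in $X$ with respect to $\prec$. Choose continuous functions $g_\beta$ with $g_\beta(x_\beta)=2$ and $g_\beta(x_\alpha)=0$ for $\alpha\prec\beta$. Apply the lemma with $t_\alpha=x_\alpha$ and the reverse order. For $\beta\in S_i$, the open set $\{g_\beta>1\}$ isolates $x_\beta$ in $\{x_\alpha:\alpha\in S_i\}$. Conclude as in the proof of Theorem 1.

## 3. The finite powers are needed

Reznichenko asked whether Theorem 1 holds if only $X$ itself is assumed to be NFS [6, Question 9.1]. The terms of a free sequence form an uncountable discrete subspace, so every hereditarily Lindelöf space is NFS. The following example therefore gives a negative answer.

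**Proposition 4** (ZFC). *There is a hereditarily Lindelöf space $X$ such that $C_p(X)$ contains an $L$-space.*

We use Moore's colouring in the following two-colour form. For $b\subset\omega_1$ of size $n$, let $b(0)<\dots<b(n-1)$ list its elements.

**Moore's theorem** [5, Theorem 5.4]. *There are values $c(\gamma,\beta)\in\{0,1\}$, for $\gamma<\beta<\omega_1$, with the following property. Let $n\ge1$, let $\mathcal A$ be an uncountable family of pairwise disjoint $n$-element subsets of $\omega_1$, let $E\subset\omega_1$ be uncountable, and let $\chi\in\{0,1\}^n$. Then there are $b\in\mathcal A$ and $\beta\in E$ such that $\max b<\beta$ and $c(b(j),\beta)=\chi(j)$ for all $j<n$.*

The usual argument that this colouring gives a hereditarily Lindelöf space uses only one side of the diagonal.

**Lemma 5.** *Let $B\subset A\subset\omega_1$. For $\beta\in B$, let $y_\beta\in\{0,1\}^A$ satisfy $y_\beta(\gamma)=c(\gamma,\beta)$ for all $\gamma\in A$ with $\gamma<\beta$. Then $\{y_\beta:\beta\in B\}$ is hereditarily Lindelöf.*

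*Proof.* Otherwise the first recursion in the proof of Theorem 1 gives distinct $\beta_\xi\in B$ and finite sets $a_\xi\subset A$, for $\xi<\omega_1$, such that
$$y_{\beta_\eta}|a_\xi\ne y_{\beta_\xi}|a_\xi\qquad\text{for }\xi<\eta .$$
Enlarge $a_\xi$ so that it contains $\beta_\xi$. By the $\Delta$-system lemma and the pigeonhole principle, we may pass to an uncountable subsequence on which:

- the $\beta_\xi$ are increasing;
- the $a_\xi$ form a $\Delta$-system whose root $a$ contains no $\beta_\xi$;
- the sets $b_\xi=a_\xi\setminus a$ all have the same size $n$;
- neither $y_{\beta_\xi}|a$ nor the pattern $\chi(j)=y_{\beta_\xi}(b_\xi(j))$, $j<n$, depends on $\xi$.

Moore's theorem gives $\xi,\eta$ with $\max b_\xi<\beta_\eta$ and $y_{\beta_\eta}(b_\xi(j))=\chi(j)$ for all $j<n$. Then $y_{\beta_\eta}|a_\xi=y_{\beta_\xi}|a_\xi$. Also $\xi<\eta$, because $\beta_\xi\in b_\xi$. This is a contradiction. ∎

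**Proof of Proposition 4.** Let $\Lambda$ be the set of countable limit ordinals, and let $\Gamma=\{\alpha+i:\alpha\in\Lambda,\ i\in\{0,1\}\}$. For $\alpha\in\Lambda$ and $i\in\{0,1\}$, define $x_{\alpha+i}\in\{0,1\}^\Lambda$ by
$$x_{\alpha+i}(\beta)=\begin{cases}c(\beta,\alpha)&\text{if }\beta<\alpha,\\ i&\text{if }\beta=\alpha,\\ c(\alpha+i,\beta)&\text{if }\beta>\alpha.\end{cases}$$
For each $i$, the space $\{x_{\alpha+i}:\alpha\in\Lambda\}$ is hereditarily Lindelöf, by the first line and Lemma 5 with $A=B=\Lambda$. Hence so is the union $X=\{x_\gamma:\gamma\in\Gamma\}$ of these two spaces.

Let $Y=\{\pi_\beta:\beta\in\Lambda\}\subset C_p(X)$, where $\pi_\beta(x)=x(\beta)$. The map $f\mapsto(f(x_\gamma))_{\gamma\in\Gamma}$ embeds $Y$ in $\{0,1\}^\Gamma$. By the third line, $\pi_\beta(x_\gamma)=c(\gamma,\beta)$ for $\gamma<\beta$. So $Y$ is hereditarily Lindelöf, by Lemma 5 with $A=\Gamma$ and $B=\Lambda$.

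Finally, for $\alpha\in\Lambda$, the open set $\{f:f(x_\alpha)\ne f(x_{\alpha+1})\}$ contains $\pi_\alpha$ but no $\pi_\beta$ with $\beta<\alpha$. Thus no countable subset of $Y$ is dense, and $Y$ is an $L$-space. ∎
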